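\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emax}{\ensuremath{\mathsf{MinEMax}}}
\newcommand{\staged}{\ensuremath{\mathsf{StagedEMax}}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\spend}{\mathsf{spend}}
\newcommand{\prog}{\mathsf{prog}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\title{Expect the Worst, One Stage at a Time:\\
The Approximability of Multi-Stage Expected-Maximum Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
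We determine how well an expected maximum load can be minimized when demands are revealed, and must be served, over several stages. Independent random jobs with known distributions arrive in $K$ stages and are assigned irrevocably to $m$ unrelated machines. The benchmark is the best policy that has the same information. We prove that approximating this policy is NP-hard within $\Omega(\log\log m/\log\log\log m)$, even for unit-size Bernoulli jobs and even for i.i.d.\ unit-size jobs. For unit-size jobs and any number of stages $K$ up to that order, the optimal ratio is exactly $K$, which is attained by solving each stage as if it were the only one. We match the lower bound for arbitrary sizes and arbitrarily many stages by an $O(\log\log m/\log\log\log m)$-approximation that runs in quasi-polynomial time. If jobs are divisible, or each job has a bounded number of usable machines, the same method gives a constant ratio.
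\end{abstract}

\section{Introduction}

Flexible resources are often billed by their peak use. Suppose that an Internet service provider (ISP) passes its overflow traffic to a competitor through $m$ links and is charged for the most heavily loaded one. Each customer can use only certain links, and the ISP knows how likely each customer is to show up. If all customers showed up together, the ISP would face an ordinary assignment problem. Instead they show up over time, and a session cannot be moved once it has started. The ISP must therefore decide which links to keep free for demands that it has not yet seen, with the aim of minimizing the \emph{expected maximum} load.

Hershkowitz, Ravi and Singla~\cite{HRS} introduced the \emax{} model for two-stage problems with such an objective. They showed that an expected maximum over independent scenarios is captured, up to a constant, by a small linear program, and they obtained approximation algorithms by rounding it. This paper asks what happens when the scenarios are revealed gradually. Can a near-optimal plan still be computed? Must the loss grow with the number of stages? The second question has accompanied multi-stage stochastic optimization from its first approximation algorithms~\cite{GPRS,SS}.

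We answer both questions for load balancing, the basic problem whose objective is an expected maximum. Throughout, logarithms are to base $2$ and
\[
\lambda(m):=\frac{\log\log m}{\log\log\log m},
\]
with the convention $\lambda(m)=1$ for $m<2^{16}$. Our contributions are the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We show that the optimal policy is NP-hard to approximate within $\Omega(\lambda(m))$, even when jobs have unit size and are Bernoulli or i.i.d.
\item We show that the loss must grow linearly with the number of stages until it reaches this order. For unit jobs and $K\le c\lambda(m)$ stages, the best ratio is exactly $K$.
\item We give a quasi-polynomial-time \emph{fractional} policy whose cost is within a constant of the optimal policy, for arbitrary sizes and any number of stages.
\item We round this policy to an $O(\lambda(m))$-approximation. Hence $\Theta(\lambda(m))$ is the best ratio achievable in quasi-polynomial time, unless NP has randomized quasi-polynomial-time algorithms.
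\end{enumerate}
The reductions in (i) and (ii) are deterministic and take polynomial time. We do not know whether (iii) and (iv) can be achieved in polynomial time.

\subsection{Related Work}

In \textbf{multi-stage stochastic optimization}, the first algorithms for covering problems lost a factor that grows with the number of stages~\cite{GPRS,SS}. For set cover and vertex cover this dependence was later removed~\cite{BS}. Our result gives a natural problem, solvable exactly with one stage, for which a linear dependence is necessary.

The \textbf{optimal online policy} has been used as a benchmark mainly for maximization problems. For online stochastic matching it can be approximated within a constant, and some constant is hard~\cite{PPSW,TY}. We know of no earlier hardness result or tight bound for the load balancing problem studied here, beyond what follows from its deterministic special case.

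\textbf{Online load balancing} is usually compared with the optimum in hindsight. For adversarial arrivals the best ratio is $\Theta(\log m)$~\cite{ANR,AAFPW}. For i.i.d.\ jobs a loss of $\Omega(\log\log m)$ is unavoidable~\cite{ABKU}. Bansal et al.~\cite{BPSS} match this bound when jobs are random edges of a known graph. Lower bounds of this kind reflect missing information, so they do not apply to our benchmark. Neither does the $\Omega(\lambda(m))$ lower bound of Lattanzi et al.~\cite{LLMV} for rounding a fractional assignment online, since it binds the optimal policy too. Li and Xian~\cite{LX} gave a matching rounding algorithm, which we use as a black box. In a different stochastic model a job's size stays hidden until it is assigned~\cite{KRT,GKNS,EGMMZ}. Adaptive policies in that model may choose the order of the jobs, and our lower bound does not cover them.

Several earlier ideas enter our proofs. The good policy in our reduction is modeled on V\"ocking's asymmetric allocation rule~\cite{Voc}, and the analysis of the other case adapts the layered induction of Azar et al.~\cite{ABKU}. Our intermediate problem is a form of balanced rainbow coloring, which Guruswami and Lee~\cite{GL} proved hard for constant parameters. We need growing parameters and a counting guarantee, so we give a direct reduction in the spirit of set cover hardness~\cite{LY}. Our fractional policy adapts the phases of Young's parallel algorithm for packing and covering~\cite{You}. Evaluating an iterative method on a huge scenario tree by recursive sampling is an idea of Zhang and Jaillet~\cite{ZJ} and of Cetin, Chen and Goldberg~\cite{CCG}.

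\subsection{Models}\label{sec:models}

\paragraph{The \staged{} Model.}
There are $m$ machines, $n$ jobs and $K$ stages. Job $j$ belongs to a known stage $\kappa(j)$ and has a random size vector $(p_{ij})_{i\in[m]}\in[0,\infty]^m$ with at least one finite entry. The vectors of different jobs are independent. Their distributions have finite support and are listed explicitly in the instance $I$, whose length is $|I|$.

In stage $k$ the vectors of that stage's jobs are revealed, and a \emph{policy} assigns each of these jobs to a machine for good. The load of machine $i$ is the sum of $p_{ij}$ over its jobs. The cost of a policy is the expected maximum load at the end. We write $\OPT$ for the least cost of any policy, with no restriction on running time. An $\alpha$-approximation is an algorithm that, given $I$, acts as a policy of cost at most $\alpha\cdot\OPT$.

\paragraph{Unit Jobs.}
In a \emph{unit instance}, each job is either absent (all its sizes are $0$) or has size $1$ on a \emph{list} of machines and size $\infty$ elsewhere. A unit instance is \emph{Bernoulli} if every job has a single possible list. Such jobs appear independently with given probabilities, just like the scenarios of \emax. A unit instance is \emph{i.i.d.} if all jobs have the same distribution and each stage contains one job.

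For example, take two machines $a$ and $b$. In the first stage a job with list $\{a,b\}$ appears. In the second, jobs with lists $\{a\}$ and $\{b\}$ each appear with probability $1/2$. Then $\OPT=3/2$, while the expected optimum in hindsight is $5/4$.

\paragraph{Fractional Policies.}
A fractional policy chooses in stage $\kappa(j)$ numbers $y_{ij}\ge0$ with $\sum_iy_{ij}=1$. We measure the resulting assignment by its \emph{width},
\[
\wid(y):=\max\Big\{\max_i\sum_{j:\,y_{ij}>0}p_{ij}y_{ij},\ \max_{i,j:\,y_{ij}>0}p_{ij}\Big\}.
\]
The width of an integral assignment is its maximum load. If the jobs are split into groups, the width is at most the sum of the widths of the groups.

\subsection{Technical Results and Intuition}

Our first result is the lower bound.

\begin{theorem}\label{thm:hard}
There are a constant $c>0$ and a deterministic polynomial-time reduction with the following property. Given a 3SAT formula of sufficiently large size $s$ and an integer $1\le K\le c\lambda(s)$, it outputs a $K$-stage Bernoulli instance with $s\le m\le s^{O(1)}$ machines such that
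\begin{itemize}[itemsep=0pt]
\item if the formula is satisfiable, then $\OPT\le1+2/s$;
\item if the formula is unsatisfiable, then $\OPT\ge K-1/s$.
\end{itemize}
The reduction can instead output an i.i.d.\ instance with the same guarantees on $m$ and $\OPT$.
\end{theorem}

Since $\lambda(m)=(1+o(1))\lambda(s)$, the largest allowed $K$ gives hardness $\Omega(\lambda(m))$. The cost of a policy on a unit instance can be estimated by simulation. So for any fixed $\varepsilon>0$, a polynomial-time $(K-\varepsilon)$-approximation would imply $\mathrm{NP}\subseteq\mathrm{BPP}$, and the analogous statement holds for quasi-polynomial time.

The factor $K$ is tight for unit instances. Assign the jobs of each stage optimally by a flow computation, ignoring all other stages. Each stage then adds at most the hindsight optimum to any machine, so this is a $K$-approximation.

\medskip\noindent\textbf{Intuition.}
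We divide the machines into large pools. A job picks a tuple of $D=\mathrm{poly}(\log\log m)$ pools and lists one random machine from each. Suppose that the pools can be colored with about $\log\log m$ colors so that every tuple contains every color several times. A policy that knows the coloring places each job on an empty machine of the least possible color. The fraction of occupied machines is squared from one color to the next, so the last colors stay almost empty and no machine gets two jobs.

Suppose instead that every large set of pools contains many tuples. Then no policy can keep such a reserve. If a fraction $\rho$ of the machines in many pools has load $k$, then roughly a fraction $\rho^D$ of the next stage's jobs sees only such machines. This can be repeated about $\log_D\log m=\Theta(\lambda(m))$ times. We show that telling the two situations apart is NP-hard.

\medskip
Our second result shows that the difficulty lies in the indivisibility of the jobs.

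\begin{theorem}\label{thm:frac}
For every \staged{} instance there is a randomized fractional policy that runs in time $2^{O(\log^6|I|)}$ and has expected width $O(\OPT)$.
\end{theorem}

\noindent\textbf{Intuition.}
Fractional policies are described by a linear program with variables for each of exponentially many histories. We solve it approximately in polylogarithmically many parallel rounds. Each complete outcome puts a price on every machine and a reward on every unfinished job. A job increases its share of a machine whenever its expected reward exceeds the expected price, given what is known on arrival. These expectations can be estimated by sampling futures and simulating the earlier rounds on them. The recursion has polylogarithmic depth, however many stages there are.

\medskip
Online rounding then gives the matching upper bound.

\begin{theorem}\label{thm:alg}
\staged{} has a randomized $O(\lambda(m))$-approximation that runs in time $2^{O(\log^6|I|)}$. If every nonzero size vector has at most $d$ finite entries, it has an $O(d)$-approximation with the same running time.
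\end{theorem}

For $d=2$ this is a constant approximation for graph balancing, where $\Omega(\log\log m)$ is unavoidable against hindsight.

\section{Reducing 3SAT to a Hidden Coloring}\label{sec:color}

In this section we construct the tuples of pools. Fix a formula of large size $s$ and a prime $T$ with
\[
2\log\log s\le T\le4\log\log s.
\]
All constants hidden in $O(\cdot)$ are absolute. Note that $2^{T^{O(1)}}=s^{o(1)}$.

\begin{lemma}\label{lem:color}
In time $s^{O(1)}$ we can construct a set $V$ with $|V|\ge s$, integers $r\ge2$ and $D=4Tr\le T^{O(1)}$, and nonnegative rational weights $\mu$ on $V^D$, with explicitly listed support and total weight at most $1$, such that the following hold for some $\gamma\ge2^{-T^{O(1)}}$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For each position $t\in[D]$ and each $v\in V$, the tuples with $v$ in position $t$ have total weight at most $1/|V|$.
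\item If the formula is satisfiable, then $V$ can be colored with $T$ colors so that every tuple of positive weight has at least $r$ positions of each color.
\item If the formula is unsatisfiable, then $\mu(W^D)\ge\gamma$ for every $W\subseteq V$ with $|W|\ge|V|/T$.
\end{enumerate}
\end{lemma}

We start from Label Cover. An instance consists of a bipartite multigraph $(A,B,E)$, alphabets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_e:\Sigma_A\to\Sigma_B$ for each edge $e$. A labeling $\sigma$ satisfies $e=(a,b)$ if $\pi_e(\sigma(a))=\sigma(b)$.

\begin{lemma}[Moshkovitz and Raz~\cite{MR}; see also~\cite{DH}]\label{lem:MR}
For every $\delta=\delta(s)>0$, 3SAT on formulas of size $s$ reduces to Label Cover with $|E|\le\mathrm{poly}(s,1/\delta)$ and alphabets of size at most $2^{\mathrm{poly}(1/\delta)}$, in time polynomial in these bounds. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a $\delta$ fraction of them.
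\end{lemma}

We take $\delta:=2^{-13}T^{-6}$, so that $R:=|\Sigma_A|\le2^{T^{O(1)}}$. By deleting isolated vertices and taking disjoint copies, we assume that all degrees are positive and $|E|\ge s$.

\subsection*{Our Reduction}

The colors are the elements of the field $\mathbb F_T$. Identify $\Sigma_A$ with a subset of $\mathbb F_T^{\lceil\log_TR\rceil}$, and let $\calF$ be the set of affine functions from this space to $\mathbb F_T$. Then $|\calF|\le T^2R$. For uniform $f\in\calF$, the values $f(x)$ with $x\in\Sigma_A$ are uniform and pairwise independent.

Let $\bar A$ contain $\deg(a)$ \emph{copies} of each $a\in A$, and set
\[
V:=\bar A\times\calF,\qquad r:=12\lceil\ln(2RT)\rceil,\qquad h:=2Tr,\qquad D:=2h.
\]
A sequence $f_1,\dots,f_h\in\calF$ \emph{spreads} a label $x$ if each color occurs at least $r$ times among $f_1(x),\dots,f_h(x)$. Consider the following experiment.
\begin{enumerate}[itemsep=0pt]
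\item Choose a uniform edge $e=(a,b)$, and then a uniform edge $e'=(a',b)$ at the same vertex $b$.
\item Independently choose uniform copies $\bar a$ of $a$ and $\bar a'$ of $a'$.
\item Independently choose uniform $f_1,\dots,f_h,f'_1,\dots,f'_h\in\calF$.
\item \emph{Accept} if, for all labels $x,x'$ with $\pi_e(x)=\pi_{e'}(x')$, the sequence $(f_t)$ spreads $x$ or the sequence $(f'_t)$ spreads $x'$. In that case output the tuple
\[
\big((\bar a,f_1),\dots,(\bar a,f_h),(\bar a',f'_1),\dots,(\bar a',f'_h)\big).
\]
\end{enumerate}
Let $\mu(\bv)$ be the probability that the experiment accepts and outputs $\bv$. The experiment has at most $|E|^4|\calF|^D=s^{O(1)}$ outcomes, so we can compute $\mu$ by enumeration.

\subsection*{Our Proof of Lemma~\ref{lem:color}}

We need the fact that a dense set of functions looks uniform on all but a few labels. For nonempty $S\subseteq\calF$ define
\[
L(S):=\Big\{x\in\Sigma_A:\ \Pr_{f\in S}[f(x)=c]<\tfrac{3}{4T}\text{ for some color }c\Big\}.
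\]

\begin{lemma}\label{lem:bias}
If $|S|\ge|\calF|/(2T)$, then $|L(S)|\le32T^2$.
\end{lemma}
\noindent This follows from Bessel's inequality; the proof is in \S\ref{app:hard}.

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Both $e$ and $e'$ are uniform edges, so both $\bar a$ and $\bar a'$ are uniform in $\bar A$. Before the acceptance test, every position is therefore uniform in $V$. This gives (a).

For (b), let $\sigma$ satisfy all edges, and give $(\bar a,f)$ the color $f(\sigma(a))$. We always have $\pi_e(\sigma(a))=\sigma(b)=\pi_{e'}(\sigma(a'))$. Hence one of the two halves of an accepted tuple contains each color at least $r$ times.

For (c), fix $W$ and put $S_{\bar a}:=\{f:(\bar a,f)\in W\}$. Call $\bar a$ \emph{heavy} if $|S_{\bar a}|\ge|\calF|/(2T)$. At least a $1/(2T)$ fraction of the copies is heavy. Given $b$, the copies $\bar a$ and $\bar a'$ are independent and identically distributed. By Jensen's inequality, both are heavy with probability at least $1/(4T^2)$.

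Let $L_{\bar a}:=L(S_{\bar a})$ if $\bar a$ is heavy and $L_{\bar a}:=\emptyset$ otherwise. Say that steps 1 and 2 produce a \emph{collision} if $\pi_e(L_{\bar a})$ and $\pi_{e'}(L_{\bar a'})$ intersect. To bound the probability of a collision, label all vertices independently as follows. Each $a\in A$ picks a uniform copy $\bar a$ and takes a uniform label from $L_{\bar a}$. Each $b\in B$ picks a uniform edge $e'=(a',b)$, a uniform copy $\bar a'$ and a uniform $x'\in L_{\bar a'}$, and takes the label $\pi_{e'}(x')$. A vertex that meets an empty set takes any label. By Lemma~\ref{lem:bias}, the expected fraction of satisfied edges is at least $\Pr[\text{collision}]/(32T^2)^2$. Therefore
\[
\Pr[\text{collision}]\le2^{10}T^4\delta=\frac1{8T^2}.
\]

So with probability at least $1/(8T^2)$, both copies are heavy and there is no collision. Fix such a result of steps 1 and 2. With probability at least $(2T)^{-D}$, all $f_t$ lie in $S_{\bar a}$ and all $f'_t$ lie in $S_{\bar a'}$. Condition on this as well. The functions are then independent and uniform in their respective sets.

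For $x\notin L_{\bar a}$ and a color $c$, the number of $t$ with $f_t(x)=c$ is binomial with mean at least $3h/(4T)=3r/2$. By a Chernoff bound, it is less than $r$ with probability at most $\exp(-r/12)\le1/(2RT)$. Thus, with probability at least $1/2$, the sequence $(f_t)$ spreads every label outside $L_{\bar a}$. Independently, the same holds for $(f'_t)$ and $L_{\bar a'}$. When both events occur the experiment accepts, because there is no collision. This proves (c) with $\gamma:=(2T)^{-D}/(32T^2)$.
\end{proof}

\section{Reducing the Hidden Coloring to \staged}\label{sec:hard}

In this section we turn the tuples of Lemma~\ref{lem:color} into jobs and prove Theorem~\ref{thm:hard}. We will choose $c\le1$, so that $K\le T$.

\subsection*{Our Reduction}

Replace each $v\in V$ by a \emph{pool} $\{v\}\times[N]$ of machines, where
\[
N:=\big\lceil|V|^{48/D}\big\rceil,\qquad m:=N|V|,\qquad\Lambda:=\Big\lfloor\frac{m}{12KD}\Big\rfloor.
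\]
Since $8T\le D\le T^{O(1)}$ and $s\le|V|\le s^{O(1)}$, for large $s$ we have
\begin{equation}\label{eq:N}
2^{(\log s)^{2/3}}\le N\le s,\qquad|V|^{48}\le N^D\le s^{O(1)},\qquad\Lambda\ge\frac{m}{24KD}.
\end{equation}
A \emph{ticket} is a pair $(\bv,\bz)$ with $\mu(\bv)>0$ and $\bz\in[N]^D$. Its list consists of the machines $(v_t,z_t)$ for $t\in[D]$, and its weight is $\nu(\bv,\bz):=\mu(\bv)/N^D$. By \eqref{eq:N} there are polynomially many tickets.

The jobs form $K$ consecutive \emph{blocks}.
\begin{itemize}[itemsep=0pt]
\item In the Bernoulli instance, each block is a stage. For every ticket $\tau$ it contains $\Lambda$ jobs, each of which appears with ticket $\tau$ with probability $\nu(\tau)$.
\item In the i.i.d.\ instance, each block consists of $\Lambda$ jobs. Each job draws ticket $\tau$ with probability $\nu(\tau)$ and is absent with the remaining probability.
\end{itemize}
We use only two properties, which both instances share. Jobs are independent, and the expected number of jobs in a block with ticket $\tau$ is $\Lambda\nu(\tau)$.

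\subsection*{Our Proof of Theorem~\ref{thm:hard}}

We begin with the satisfiable case. It uses a standard tail bound, proved in \S\ref{app:hard}.

\begin{lemma}\label{lem:tail}
Let $Y_1,\dots,Y_n$ be indicators adapted to a filtration, and let $y_j$ be the conditional probability that $Y_j=1$ given the past. For every $a>0$ we have $\Pr[\sum_jY_j\ge a\text{ and }\sum_jy_j\le a/6]\le2^{-a}$.
\end{lemma}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\OPT\le1+2/s$.
\end{lemma}
\begin{proof}
Number the colors of Lemma~\ref{lem:color}(b) by $1,\dots,T$, and give each machine the color of its pool. The policy looks at the jobs one at a time, in a fixed order consistent with the stages. It puts each present job on an empty machine of least color in its list. If the list has no empty machine, the job \emph{overflows} and goes to any machine in the list.

For a color $k$ set $\beta_k:=\max\{2^{-2^{k-1}},N^{-1/2}\}$. Then $\beta_1=1/2$ and $\beta_{k-1}^2\le\beta_k$. A pool of color $k$ is \emph{crowded} if at least $\beta_kN$ of its machines are occupied at the end. We first show that crowded pools are unlikely.

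Fix a pool $v$ of color $k$. Call a ticket \emph{relevant} at a given time if its tuple contains $v$ and all its machines of color $k-1$ are occupied. For $k=1$ the second condition is void. Let $Y_j$ indicate that job $j$ has a ticket that is relevant just before $j$ is examined. Every job that takes an empty machine of pool $v$ has $Y_j=1$.

A relevant ticket stays relevant. Since jobs are independent, $\sum_jy_j$ is therefore at most $K\Lambda$ times the weight of the tickets that are relevant at the end. The tuples containing $v$ have weight at most $D/|V|$, and $K\Lambda D/|V|\le N/12$. For $k=1$ this gives $\sum_jy_j\le\beta_1N/6$. For $k>1$, every tuple has at least $r\ge2$ positions of color $k-1$, and under $\nu$ the indices $z_t$ are independent and uniform. So if no pool of color $k-1$ is crowded, then
\[
\sum_jy_j\le\frac N{12}\,\beta_{k-1}^{\,r}\le\frac{\beta_kN}6.
\]
By Lemma~\ref{lem:tail}, the probability that $v$ is crowded while no pool of smaller color is crowded is at most $2^{-\beta_kN}\le2^{-\sqrt N}$. Hence some pool is crowded with probability at most $|V|2^{-\sqrt N}$.

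Now let $o_j$ be the conditional probability that job $j$ overflows, given the earlier jobs. We always have $\sum_jo_j\le K\Lambda\le m\le|V|^2$. Also $\beta_k=N^{-1/2}$ for every $k\ge\log\log N$, which includes at least $T/2$ colors. If no pool is crowded, the same monotonicity argument gives
\[
\sum_jo_j\le K\Lambda\prod_{k=1}^T\beta_k^{\,r}\le|V|^2N^{-rT/4}=|V|^2N^{-D/16}\le\frac1{|V|}.
\]
The expected number of overflows is thus at most $1/|V|+|V|^32^{-\sqrt N}\le2/s$, by \eqref{eq:N}. The maximum load is at most one plus the number of overflows.
\end{proof}

Next we show that in the unsatisfiable case every block forces one more unit of load.

\begin{lemma}\label{lem:no}
If $c$ is small enough and the formula is unsatisfiable, then $\OPT\ge K-1/s$.
\end{lemma}
\begin{proof}
Set $\zeta:=\gamma/(48K^2D)$, $\rho_0:=1$ and $\rho_k:=\zeta\rho_{k-1}^D$. Then
\[
\log(1/\rho_K)\le D^K\log(1/\zeta)\le T^{O(K)}\le(\log s)^{O(c)}.
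\]
Choose $c$ so that this is at most $\sqrt{\log s}$. By \eqref{eq:N}, we then have $\rho_kN\ge8$ for all $k\le K$.

Fix a policy, which we may take to be deterministic. Let $H_k$ be the set of machines with load at least $k$ after block $k$, so that $H_0$ contains all machines. Define
\[
U_0:=V,\qquad U_k:=\{v\in U_{k-1}:\text{pool $v$ has at least $\rho_kN$ machines in $H_k$}\}.
\]
Condition on the first $k-1$ blocks, which determine $H_{k-1}$ and $U_{k-1}$. For $W\subseteq U_{k-1}$ with $|W|\ge|V|/T$, let $X_{k,W}$ count the jobs of block $k$ whose tuple lies in $W^D$ and whose list lies in $H_{k-1}$. This is a sum of independent indicators. By Lemma~\ref{lem:color}(c) and \eqref{eq:N}, its mean is at least
\[
\Lambda\gamma\rho_{k-1}^D\ \ge\ 2K\rho_km\ \ge\ 16|V|.
\]
By a Chernoff bound, $X_{k,W}<K\rho_km$ has probability at most $\exp(-2|V|)$. A union bound shows that, with probability at least $1-K\exp(-|V|)$,
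\begin{equation}\label{eq:many}
X_{k,W}\ge K\rho_km\qquad\text{for all $k\in[K]$ and all such $W$.}
\end{equation}

Suppose that \eqref{eq:many} holds and that all final loads are less than $K$. We claim that $W:=U_{k-1}\setminus U_k$ has size less than $|V|/T$ for every $k$. Otherwise \eqref{eq:many} applies to $W$. Every job counted by $X_{k,W}$ is placed on a machine of $H_{k-1}$ in a pool of $W$, and that machine then belongs to $H_k$. No machine receives $K$ jobs, so the pools of $W$ contain at least $\rho_km$ machines of $H_k$. But by the definition of $U_k$ they contain fewer than $\rho_kN|W|\le\rho_km$. This proves the claim.

It follows that $|U_K|>|V|-K|V|/T\ge0$. Hence $H_K$ is nonempty, a contradiction. So \eqref{eq:many} forces a load of at least $K$, and the cost is at least $K(1-K\exp(-|V|))\ge K-1/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:color} and \eqref{eq:N}, both instances can be written down in time $s^{O(1)}$ and have $s\le m\le s^{O(1)}$. Lemmas~\ref{lem:yes} and~\ref{lem:no} give the two bounds on $\OPT$.
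\end{proof}

\section{A Fractional Policy for \staged}\label{sec:frac}

In this section we prove Theorem~\ref{thm:frac}. We first describe a procedure that runs on all outcomes at once. We then explain how to evaluate it on the one outcome that occurs.

An \emph{outcome} is a realization of all size vectors. The \emph{history} $\mathcal H_j$ of job $j$ consists of the vectors revealed in stages $1,\dots,\kappa(j)$. A quantity attached to job $j$ is \emph{adapted} if it is a function of $\mathcal H_j$. A random set $J$ of jobs is adapted if each indicator $\one[j\in J]$ is. Fix a deterministic optimal policy and let $M^*$ be its maximum load, so that $\E[M^*]=\OPT$. This policy appears only in the analysis.

\subsection{A Single Threshold}

Given a threshold $\theta$, we assign jobs with expected width $O(\theta)$. We may leave some jobs unassigned, but only about as often as $M^*$ exceeds a constant fraction of $\theta$.

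\begin{lemma}\label{lem:level}
Let $\theta>0$ and let $J$ be an adapted set of jobs. The procedure \textsc{Raise}$(\theta,J)$ below returns an adapted set $J'\subseteq J$ and an adapted fractional assignment $y$ of $J\setminus J'$ such that
\[
\E[\wid(y)]\le14\theta\Big(\Pr[J\ne\emptyset]+\frac1n\Big)
\qquad\text{and}\qquad
\Pr[J'\ne\emptyset]\le4\Big(\Pr\Big[M^*>\frac\theta{24}\Big]+\frac1n\Big).
\]
\end{lemma}

Set $q:=\lceil\log(4mn)\rceil$, $\xi:=1/(qn^2)$ and $a_{ij}:=p_{ij}/\theta$. An \emph{option} is a pair $(i,j)$ with $j\in J$ and $a_{ij}\le1$. Each option has an adapted variable $x_{ij}$, initially $2^{-q}$. With sums ranging over options, let
\[
c_j:=\sum_ix_{ij},\qquad\ell_i:=1+\sum_ja_{ij}x_{ij}.
\]
A job $j\in J$ is \emph{active} while $c_j<1$. Let $Z:=\sum_{j\text{ active}}e^{-qc_j}$.

The procedure runs in phases. An outcome is \emph{live} in a phase if it has an active job when the phase starts. Let $S_0$ and $Z_0$ be its values of $\|\ell\|_q$ and $Z$ at that moment. During the phase, the \emph{price} of machine $i$ and the \emph{reward} of job $j$ on a live outcome are
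\[
w_i:=\min\big\{1,(\ell_i/S_0)^{q-1}\big\},\qquad u_j:=\one[j\text{ is active}]\cdot e^{-qc_j}/Z_0.
\]
On other outcomes both are $0$. Prices and rewards lie in $[0,1]$ and depend on the entire outcome. Within a phase, prices only rise and rewards only fall.

\paragraph{Procedure \textsc{Raise}$(\theta,J)$.}
Run $9q^2$ phases. At the start of each phase, declare all options of active jobs \emph{open}. Then perform $q^2$ rounds of the following steps.
\begin{enumerate}[itemsep=0pt]
\item For every open option, obtain an adapted estimate $g_{ij}$ of $\E[u_j-a_{ij}w_i\mid\mathcal H_j]$ with additive error at most $\xi$.
\item Simultaneously for all open options, multiply $x_{ij}$ by $1+1/q$ if $g_{ij}\ge0$, and close the option otherwise.
\item Close all options of jobs that are no longer active.
\end{enumerate}
Return the set $J'$ of jobs that are still active. For $j\in J\setminus J'$, return $y_{ij}:=x_{ij}/c_j$ on options and $y_{ij}:=0$ elsewhere.

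\medskip
By induction on the rounds, all variables and all decisions are adapted. We always have $c_j\le1+1/q\le2$. Every option is closed by the end of a phase, because $2^{-q}(1+1/q)^{q^2}\ge1$.

For a phase and an outcome, define
\[
\gain:=\sum_{\text{rounds}}\sum_ju_j\,\Delta c_j,\qquad
\spend:=\sum_{\text{rounds}}\sum_iw_i\,\Delta\ell_i,\qquad
\prog:=\one[\text{live}]-\sum_ju_j^{\rm end}.
\]
Here $\Delta$ denotes the change in a round, $u_j$ and $w_i$ are taken before that round, and ``end'' refers to the end of the phase. Note that $0\le\prog\le\one[\text{live}]$. The following inequalities come from Taylor estimates and are proved in \S\ref{app:frac}.

\begin{lemma}\label{lem:calc}
The following hold on every outcome.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item In each phase, $\gain\le2\,\prog/q$.
\item The sum of $\prog$ over all phases is at most $2q$.
\item In each phase, $\|\ell\|_q$ increases by at most $e\cdot\spend$.
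\item In each phase, $\sum_iw_i^{\rm end}\le2\cdot\one[\text{live}]+2q\cdot\spend$.
\end{enumerate}
\end{lemma}

The update rule links spending to gain, though only in expectation. A round contributes $\sum_{i,j}\Delta x_{ij}(u_j-a_{ij}w_i)$ to $\gain-\spend$. Each $\Delta x_{ij}$ is adapted, and it is positive only if $\E[u_j-a_{ij}w_i\mid\mathcal H_j]\ge-\xi$. All increments on an outcome sum to at most $2n$. Hence, for sums over any fixed set of phases,
\begin{equation}\label{eq:spend}
\E\Big[\sum\spend\Big]\le\E\Big[\sum\gain\Big]+2n\xi.
\end{equation}

We now compare with the optimal policy to show that each phase makes progress. Write $\varphi:=\Pr[M^*>\theta/24]$ and $P^*:=4(\varphi+1/n)$.

\begin{lemma}\label{lem:prog}
Let $P$ be the probability of being live in a given phase. If $P\ge P^*$, then $\E[\prog]\ge P/2$ in that phase.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:calc}(a), Lemma~\ref{lem:calc}(d) and \eqref{eq:spend},
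\begin{equation}\label{eq:price}
\E\Big[\sum_iw_i^{\rm end}\Big]\le2P+2q\Big(\frac{2P}q+2n\xi\Big)=6P+\frac4n.
\end{equation}
If job $j$ is active at the end of the phase, then each of its options was closed in step 2. Since $u_j-a_{ij}w_i$ only decreases during the phase on every outcome, each such option satisfies
\begin{equation}\label{eq:closed}
\E[u_j^{\rm end}-a_{ij}w_i^{\rm end}\mid\mathcal H_j]\le\xi.
\end{equation}

Let $x^*_{ij}$ indicate that $j$ is active at the end of the phase, that the optimal policy puts $j$ on $i$, and that its maximum load after stage $\kappa(j)$ is at most $\theta/24$. This indicator is adapted and is nonzero only on options. It satisfies $\sum_ja_{ij}x^*_{ij}\le1/24$ for every $i$. If $M^*\le\theta/24$, then $\sum_ix^*_{ij}=1$ for every active $j$. Using $\sum_ju_j^{\rm end}\le1$, then \eqref{eq:closed}, and then \eqref{eq:price}, we get
\begin{align*}
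\E\Big[\sum_ju_j^{\rm end}\Big]
&\le\varphi+\E\Big[\sum_{i,j}x^*_{ij}u_j^{\rm end}\Big]\\
&\le\varphi+\E\Big[\sum_iw_i^{\rm end}\sum_ja_{ij}x^*_{ij}\Big]+n\xi\\
&\le\varphi+\frac P4+\frac1{6n}+\frac1{qn}\ \le\ \frac P4+\frac{P^*}4\ \le\ \frac P2.
\end{align*}
The lemma follows from the definition of $\prog$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Since $y_{ij}\le x_{ij}$, $a_{ij}\le1$ and $\ell_i\ge1$, we have $\wid(y)\le\theta\|\ell\|_q\cdot\one[J\ne\emptyset]$ at the end. Initially $\|\ell\|_q\le m^{1/q}(1+n2^{-q})\le5/2$. By Lemma~\ref{lem:calc}(a) and (b), the total gain is at most $4\cdot\one[J\ne\emptyset]$. Lemma~\ref{lem:calc}(c) and \eqref{eq:spend} now give
\[
\E[\wid(y)]\le\theta\Big(\Big(\frac52+4e\Big)\Pr[J\ne\emptyset]+2en\xi\Big),
\]
which implies the first bound.

For the second bound, suppose that some job is active with probability $P$ at the start of a phase. We claim that $9q$ phases later this probability is at most $\max\{P/2,P^*\}$. If not, then $P>0$ and Lemma~\ref{lem:prog} gives $\E[\prog]\ge P/4$ in each of these phases. Their total expected progress is then at least $9qP/4$. But only outcomes that are live in the first of these phases contribute, so by Lemma~\ref{lem:calc}(b) the total is at most $2qP$. This contradiction proves the claim. Applying it $q$ times gives $\Pr[J'\ne\emptyset]\le\max\{2^{-q},P^*\}=P^*$.
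\end{proof}

\subsection{Combining the Thresholds}

To need only logarithmically many thresholds, we first set aside very large jobs. This is the truncation argument for independent variables used in~\cite{KRT,HRS}. Let $b_j:=\min_ip_{ij}$ and $\theta_0:=\E[\max_jb_j]\le\OPT$. By independence, $\theta_0$ can be computed in polynomial time. If $\theta_0=0$ the problem is trivial, so assume $\theta_0>0$.

Call job $j$ \emph{exceptional} if $b_j>2\theta_0$. By Markov's inequality, with probability at least $1/2$ no job is exceptional. By independence,
\begin{equation}\label{eq:exc}
\theta_0\ge\sum_j\E\big[b_j\one[j\text{ is the only exceptional job}]\big]\ge\frac12\sum_j\E\big[b_j\one[j\text{ is exceptional}]\big].
\end{equation}

Let $J_0$ be the set of jobs that are not exceptional, and put $\bar t:=\lceil\log n\rceil$ and $\theta_t:=2^t\theta_0$. For $t=0,\dots,\bar t-1$, run \textsc{Raise}$(\theta_t,J_t)$, keep its assignment, and let $J_{t+1}$ be the set it returns. Assign the exceptional jobs and the jobs of $J_{\bar t}$ to machines on which they are smallest. The resulting assignment $y$ is adapted, so it defines a fractional policy.

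\begin{lemma}\label{lem:combine}
This policy has $\E[\wid(y)]=O(\OPT)$.
\end{lemma}
\begin{proof}
By \eqref{eq:exc}, the exceptional jobs contribute at most $2\theta_0$ in expectation. The jobs of $J_{\bar t}$ have total size at most $2n\theta_0\le2\theta_{\bar t}$. By Lemma~\ref{lem:level},
\begin{align*}
\E[\wid(y)]&\le2\theta_0+14\sum_{t=0}^{\bar t}\theta_t\Big(\Pr[J_t\ne\emptyset]+\frac1n\Big)\\
&=O\Big(\theta_0+\frac1n\sum_{t=0}^{\bar t}\theta_t+\sum_{t\ge0}\theta_t\Pr[24M^*>\theta_t]\Big).
\end{align*}
The middle term is at most $4\theta_0$. The last term is at most $48\,\E[M^*]$, because the thresholds below $24M^*$ sum to at most $48M^*$.
\end{proof}

\subsection{Evaluating the Policy}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The policy consists of $Q=9q^4\bar t=O(\log^5|I|)$ rounds in total. For each round, pair $(i,j)$ and possible value of $\mathcal H_j$, imagine drawing $B$ fresh outcomes from the conditional distribution given $\mathcal H_j$. Let $g_{ij}$ be the average of $u_j-a_{ij}w_i$ over these outcomes, computed to precision $\xi/2$. Once all these samples are fixed, the estimates are adapted and the procedure is defined on every outcome. The samples are independent of the real outcome.

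The expectations estimated in a round depend only on the samples of earlier rounds. By Hoeffding's inequality, each estimate therefore has error more than $\xi$ with probability at most $2\exp(-B\xi^2/8)$. There are at most $Qmn|I|^n$ estimates. So for some $B=|I|^{O(1)}$, all of them are accurate with probability at least $1-1/n^2$. In that case Lemma~\ref{lem:combine} applies. In every case, each job of $J_0$ uses only sizes at most $2n\theta_0$, so the expected width is at most $(2+2n^2)\theta_0$. Overall the expected width is $O(\OPT)$.

We evaluate this process lazily, drawing each sample when it is first needed and remembering it. To compute the first $t$ rounds for job $j$ on a given history, we need the first $t-1$ rounds for that job. We also need the first $t-1$ rounds for every job on each of at most $mB$ sampled outcomes. These determine the prices and rewards on those outcomes, including $S_0$ and $Z_0$. The recursion has depth $Q$ and branching at most $mnB+1$, and each call does polynomial work. The running time is $|I|^{O(Q)}=2^{O(\log^6|I|)}$.
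\end{proof}

\section{Reducing \staged{} to Its Fractional Version}\label{sec:round}

In this section we round the fractional policy and prove Theorem~\ref{thm:alg}. We rely on the following result.

\begin{lemma}[Li and Xian~\cite{LX}]\label{lem:LX}
There are a constant $C$ and a randomized polynomial-time online algorithm with the following guarantee. It is given $\tau>0$. A fixed sequence of jobs on $m$ unrelated machines, with a fractional assignment of width at most $\tau$, is then revealed one job at a time. The algorithm assigns each job on arrival, and with probability at least $1/2$ its maximum load is at most $C\lambda(m)\tau$.
\end{lemma}

We need a bound in expectation, and we do not know the width in advance. Restarting and doubling take care of both points.

\begin{lemma}\label{lem:round}
A fixed fractional assignment $y$ can be rounded online in polynomial time, without knowledge of its width, so that the expected maximum load is $O(\lambda(m))\cdot\wid(y)$.
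\end{lemma}
\begin{proof}
First suppose that a bound $\tau\ge\wid(y)$ is known. Run the algorithm of Lemma~\ref{lem:LX}. If it is about to fail on job $j$, put $j$ on any machine with $y_{ij}>0$ and start a fresh run on the later jobs. Each run adds at most $(C\lambda(m)+1)\tau$ to any machine. Given the earlier runs, each run is the last with probability at least $1/2$. So the expected maximum load is at most $2(C\lambda(m)+1)\tau$.

In general, put job $j$ in class $a\in\mathbb Z$ if the jobs up to and including $j$ have width in $(2^{a-1},2^a]$. While this width is $0$, jobs can be assigned at no cost. Round class $a$ separately with $\tau=2^a$. The values of $\tau$ that are used sum to at most $4\,\wid(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Run the policy of Theorem~\ref{thm:frac}, and pass its assignment $y$ one job at a time to the algorithm of Lemma~\ref{lem:round}. The fractional policy never looks at the rounded assignment. So once we condition on the outcome and on the samples, $y$ is fixed and Lemma~\ref{lem:round} applies. The cost is $O(\lambda(m))\cdot\E[\wid(y)]=O(\lambda(m))\cdot\OPT$.

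If every nonzero size vector has at most $d$ finite entries, assign each job to a machine with the largest $y_{ij}$ instead. For a nonzero job this value is at least $1/d$, so the maximum load is at most $d\cdot\wid(y)$.
\end{proof}

\section*{Appendix}
\appendix

\section{Deferred Proofs of \S\ref{sec:color} and \S\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Let $\alpha:=|S|/|\calF|$. For each $x\in L(S)$ choose a color $c_x$ that witnesses its membership, and put $\psi_x(f):=\one[f(x)=c_x]-1/T$. Take expectations over uniform $f\in\calF$. By pairwise independence the functions $\psi_x$ are orthogonal. Moreover $0<\E[\psi_x^2]\le1/T$ and $\E[\one_S\psi_x]\le-\alpha/(4T)$. Bessel's inequality gives
\[
\alpha=\E[\one_S^2]\ge\sum_{x\in L(S)}\frac{\E[\one_S\psi_x]^2}{\E[\psi_x^2]}\ge|L(S)|\cdot\frac{\alpha^2}{16T}.
\]
Hence $|L(S)|\le16T/\alpha\le32T^2$.
\end{proof}

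\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Given the past, the expectation of $6^{Y_j}$ is $1+5y_j\le\exp(5y_j)$. So $6^{\sum_jY_j}\exp(-5\sum_jy_j)$ has expectation at most $1$. On the event in question it is at least $(6e^{-5/6})^a\ge2^a$. Markov's inequality completes the proof.
\end{proof}

\section{Deferred Proofs of \S\ref{sec:frac}}\label{app:frac}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
Nothing changes on an outcome that is not live, so consider only phases in which it is live. Primes denote values after a round. In every round, $q\,\Delta c_j\le1$ and $\Delta\ell_i\le\ell_i/q$.

(a) We have $1-e^{-t}\ge t/2$ for $t\in[0,1]$. So in a round $u_j$ falls by at least $u_jq\,\Delta c_j/2$. The rewards sum to $1$ at the start of the phase, so their total decrease is $\prog$.

(b) The value $Z$ never increases, is at most $n$, and exceeds $e^{-q}$ as long as some job is active. A phase that ends with an active job has
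\[
\prog=1-Z^{\rm end}/Z_0\le\ln(Z_0/Z^{\rm end}).
\]
These terms sum to at most $\ln n+q$. There is at most one other live phase, and it contributes $1$. Finally, $\ln n+q+1\le2q$.

(c) By convexity of the norm,
\[
\|\ell'\|_q-\|\ell\|_q\le\sum_i\Big(\frac{\ell'_i}{\|\ell'\|_q}\Big)^{q-1}\Delta\ell_i.
\]
The $i$th coefficient is at most $1$. It is also at most $(1+1/q)^{q-1}(\ell_i/S_0)^{q-1}$, because $\|\ell'\|_q\ge S_0$. So it is at most $e\,w_i$. Now sum over the rounds.

(d) At the start of the phase, H\"older's inequality gives $\sum_iw_i\le m^{1/q}\le2$. In a round,
\[
w'_i\le w_i\Big(1+\frac{\Delta\ell_i}{\ell_i}\Big)^{q-1}\le w_i\Big(1+\frac{2q\,\Delta\ell_i}{\ell_i}\Big)\le w_i+2q\,w_i\,\Delta\ell_i.
\]
Here we used $e^t\le1+2t$ for $t\in[0,1]$, and then $\ell_i\ge1$. Now sum over machines and rounds.
\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J.~ACM}, 1997.

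\bibitem{ABKU} Y.~Azar, A.~Broder, A.~Karlin and E.~Upfal. Balanced allocations. \emph{SIAM J.~Comput.}, 1999.

\bibitem{ANR} Y.~Azar, J.~Naor and R.~Rom. The competitiveness of on-line assignments. \emph{J.~Algorithms}, 1995.

\bibitem{BPSS} N.~Bansal, M.~Prabhu, S.~Singla and S.~M.~Sundaram. Online graph balancing and the power of two choices. arXiv:2604.04159, 2026.

\bibitem{BS} J.~Byrka and A.~Srinivasan. Approximation algorithms for stochastic and risk-averse optimization. \emph{SIAM J.~Discrete Math.}, 2018.

\bibitem{CCG} S.~Cetin, Y.~Chen and D.~A.~Goldberg. Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458, 2025.

\bibitem{DH} I.~Dinur and P.~Harsha. Composition of low-error 2-query PCPs using decodable PCPs. \emph{SIAM J.~Comput.}, 2013.

\bibitem{EGMMZ} F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley and R.~Zhou. Configuration balancing for stochastic requests. In \emph{IPCO}, 2023.

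\bibitem{GKNS} A.~Gupta, A.~Kumar, V.~Nagarajan and X.~Shen. Stochastic load balancing on unrelated machines. In \emph{SODA}, 2018.

\bibitem{GPRS} A.~Gupta, M.~P\'al, R.~Ravi and A.~Sinha. What about Wednesday? Approximation algorithms for multistage stochastic optimization. In \emph{APPROX}, 2005.

\bibitem{GL} V.~Guruswami and E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. In \emph{SODA}, 2015.

\bibitem{HRS} D~E.~Hershkowitz, R.~Ravi and S.~Singla. Prepare for the expected worst: Algorithms for reconfigurable resources under uncertainty. In \emph{APPROX}, 2019.

\bibitem{KRT} J.~Kleinberg, Y.~Rabani and \'E.~Tardos. Allocating bandwidth for bursty connections. \emph{SIAM J.~Comput.}, 2000.

\bibitem{LLMV} S.~Lattanzi, T.~Lavastida, B.~Moseley and S.~Vassilvitskii. Online scheduling via learned weights. In \emph{SODA}, 2020.

\bibitem{LX} S.~Li and J.~Xian. Online unrelated machine load balancing with predictions revisited. In \emph{ICML}, PMLR 139:6523--6532, 2021.

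\bibitem{LY} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. \emph{J.~ACM}, 1994.

\bibitem{MR} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. \emph{J.~ACM}, 57(5), Article 29, 2010.

\bibitem{PPSW} C.~Papadimitriou, T.~Pollner, A.~Saberi and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In \emph{EC}, 2021.

\bibitem{SS} C.~Swamy and D.~Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. \emph{SIAM J.~Comput.}, 2012.

\bibitem{TY} Y.~Teng and Z.~Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.

\bibitem{Voc} B.~V\"ocking. How asymmetry helps load balancing. \emph{J.~ACM}, 2003.

\bibitem{You} N.~E.~Young. Sequential and parallel algorithms for mixed packing and covering. In \emph{FOCS}, 2001.

\bibitem{ZJ} J.~Zhang and P.~Jaillet. Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. arXiv:2506.15392, 2025.

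\end{thebibliography}

\end{document}
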